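\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{nota}[defn]{Notation}
\newtheorem{setup}[defn]{}
\newtheorem{ex}[defn]{Example}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\Diff}{\widehat{\mathrm{Diff}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\title{$L^2$-Betti numbers and moduli of groups of formal diffeomorphisms}
\author{Claude}
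\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finitely generated group of formal diffeomorphisms of $(\C^n,0)$ acts on the spaces of $N$-jets of functions, vector fields and other tensor fields. We prove that the normalised dimensions of its cohomology with these coefficients converge to its $L^2$-Betti numbers, provided that the linear parts form a virtually solvable group. This covers every group in dimension one and every group tangent to the identity. In these two cases the error in the dimensions is $O(N^{n-1})$, which is optimal.

It follows that the number of free functions in a first order deformation of such a group is its first $L^2$-Betti number, whatever the embedding. As an application, in dimension one every finitely generated group with infinitely many moduli contains a non-abelian free group.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
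\addcontentsline{toc}{section}{Introduction and statement of results}

Groups of germs of diffeomorphisms occur as holonomy groups of foliations, as monodromy groups of nonlinear differential equations and as point stabilisers of group actions. Generic germs generate a free group, see e.g.\ \cite{IP}, but non-solvable groups of germs can have relations. \'Ecalle and Vallet \cite{EV} construct non-commuting pairs which are bound by a relation, and Cantat, Cerveau, Guirardel and Souto \cite{CCGS} realise surface groups by germs in one variable.

On how many parameters does such a group depend? Let $\Gamma$ be a finitely generated subgroup of the group $\Diff(\C^n,0)$ of formal diffeomorphisms. Let $J_N$ be the algebraic group of $N$-jets of diffeomorphisms and $\jj_N$ its Lie algebra. Truncation gives a point of the variety $\Hom(\Gamma,J_N)$. The \emph{number of moduli of order $N$} is
\[
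 \mu_N(\Gamma)=(\text{local dimension of $\Hom(\Gamma,J_N)$ at this point})-(\text{dimension of its conjugacy class}),
\]
and its first order version is $\dim H^1(\Gamma;\jj_N)$. One free diffeomorphism accounts for $\dim J_N$ parameters. The problem is thus to compare the growth of these numbers with $\dim J_N$.

For a given relation one can try to solve the equations order by order, as in \cite{EV}. For a general group the relations depend on each other, and there may be infinitely many. We know of no earlier answer in this generality, even for $n=1$. It is not clear beforehand that the answer is independent of the embedding of $\Gamma$.

We show that the count is governed by $L^2$-invariants. L\"uck's approximation theorem \cite{Lu94} computes these from finite quotients, and it has been extended to amenable and sofic approximations \cite{Cl,Sch,El,Ja}. For non-unitary representations the closest work concerns linear groups. Guerrero S\'anchez and Souza \cite{GS} conjecture that irreducible algebraic representations of large weight approximate the $L^2$-Betti numbers. Following work of Fu \cite{Fu}, they prove this for products of copies of $\mathrm{SL}_2$. Jets are of a different nature. If $\Gamma$ is tangent to the identity, it acts on them by unipotent matrices, so characters and composition factors do not distinguish $\Gamma$ from the trivial group. Nor can one pass to a Lie algebra, because the corresponding statement for Lie algebras is false (Example \ref{ex:lie}).

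To state the results, let $M$ be a module of formal tensor fields, for instance functions or vector fields, and let $M_N$ be its quotient by the fields which vanish to order $N$. A matrix $A$ over $\Z\Gamma$ defines a linear map on tuples of elements of $M_N$. We denote its rank by $\rank(A|M_N)$, and the von Neumann rank of $A$ by $\rk_\Gamma(A)$. The \emph{linear part} of $\Gamma$ is its image in $\mathrm{GL}_n(\C)$.
\medskip

\noindent\textbf{Theorem A} \emph{Let $\Gamma\subseteq\Diff(\C^n,0)$ be finitely generated and let $A$ be a matrix over $\Z\Gamma$.
\begin{enumerate}[\upshape (a)]
\item If the linear part of $\Gamma$ is virtually solvable, then
\[
 \lim_{N\to\infty}\frac{\rank(A|M_N)}{\dim M_N}=\rk_\Gamma(A).
\]
\item If $n=1$, or if $\Gamma$ is tangent to the identity, then
\[
 \rank(A|M_N)=\rk_\Gamma(A)\dim M_N+O(N^{n-1}).
\]
\item If the linear part is arbitrary and all Taylor coefficients of elements of $\Gamma$ lie in one finitely generated ring, then $\liminf_N \rank(A|M_N)/\dim M_N\geq\rk_\Gamma(A)$.
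\end{enumerate}}

No convergence of the power series is assumed. Part (c) applies to groups of polynomial automorphisms, and to groups of birational maps which are local isomorphisms at a common fixed point.

The main step is the lower bound. We regard a tuple of tensor fields as the coefficients of a polynomial and evaluate this polynomial along a finite piece of an orbit. If the piece branches evenly in the Krull topology, Lagrange interpolation is stable, and a block of the regular representation appears as a leading term. The device is modelled on Artin's proof of the normal basis theorem. For finite linear groups, the related asymptotic freeness of symmetric powers is due to Bryant \cite{Br}.

Applied to a cochain complex, Theorem A answers the counting problem.
\medskip

\noindent\textbf{Theorem B} \emph{Let $\Gamma\subseteq\Diff(\C^n,0)$ be finitely generated with virtually solvable linear part. Then
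\[
 \mu_N(\Gamma)\leq\dim H^1(\Gamma;\jj_N)=b_1^{(2)}(\Gamma)\dim J_N+o(N^n).
\]
If $\Gamma$ is finitely presented and $b_2^{(2)}(\Gamma)=0$, then also $\mu_N(\Gamma)=b_1^{(2)}(\Gamma)\dim J_N+o(N^n)$. If $n=1$, or if $\Gamma$ is tangent to the identity, both errors are $O(N^{n-1})$.}
\medskip

In particular, $\dim H^1(\Gamma;\jj_N)=b_1^{(2)}(\Gamma)N+O(1)$ for every finitely generated group in dimension one. Higher degrees and non-faithful actions are treated in Proposition \ref{prop:coh}.

By a theorem of Peterson and Thom \cite{PT}, a positive first $L^2$-Betti number forces free subgroups in the groups considered here. This gives the following alternative.
\medskip

\noindent\textbf{Theorem C} \emph{Let $\Gamma\subseteq\Diff(\C^n,0)$ be finitely generated with virtually solvable linear part, and suppose that $\Gamma$ has no non-abelian free subgroup. Then $\dim H^1(\Gamma;\jj_N)=o(N^n)$. If $n=1$, these dimensions are bounded, and $\Gamma$ is conjugate to a group whose Taylor coefficients generate a field of finite transcendence degree over $\Q$.}
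\medskip

Theorem C is only a partial result towards the Tits alternative for $\Diff(\C,0)$. It does not decide whether a non-solvable group with boundedly many moduli contains a free group, and to our knowledge this is open. For $n\geq2$ we also leave the following case open.
\smallskip

\noindent\textbf{Open Problem} \emph{Does Theorem A\,\textup{(a)} hold without any assumption on the linear part?}

\section{Foundations: Jets and ranks}

\begin{nota}
Let $\K$ be a field; unless we say otherwise, $\K=\C$. Put $\cO=\K[[x_1,\dots,x_n]]$, with maximal ideal $\m$. The order of vanishing extends to a valuation $\ord$ on the field of fractions of $\cO$. We identify formal diffeomorphisms with $\K$-algebra automorphisms of $\cO$. They preserve $\ord$.

If a group $\Gamma$ acts on $\cO$ by such automorphisms, we put
\[
 \Gamma_i=\{g\in\Gamma\mid gf-f\in\m^{i+1}\text{ for all }f\in\cO\},\qquad i\geq0.
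\]
It suffices to test this condition on linear forms $f$. The $\Gamma_i$ are normal subgroups, $\Gamma_0=\Gamma$, and $\Gamma/\Gamma_1$ is the linear part. For $i\geq1$ the group $\Gamma_i/\Gamma_{i+1}$ embeds into a $\K$-vector space. If the action is faithful, then $\bigcap_i\Gamma_i=1$.
\end{nota}

\begin{setup}[Tensor modules]
Let $\Theta=\bigoplus_l\cO\,\partial_l$ and let $\Omega$ be its $\cO$-dual. A \emph{tensor module} $M$ is a tensor product over $\cO$ of finitely many copies of $\Theta$ and $\Omega$; the empty product is $\cO$. The natural action satisfies $g(fu)=g(f)g(u)$ for $f\in\cO$ and $u\in M$. Moreover,
\begin{equation}\label{eq:gr}
 gu-u\in\m^{i+1}M\qquad\text{for }g\in\Gamma_1,\ u\in\m^iM .
\end{equation}
Put $M_N=M/\m^NM$. The group $\Gamma_N$ acts trivially on $M_N$, and $\dim M_N$ is a polynomial of degree $n$ in $N$. The Lie algebra of $J_N=\mathrm{Aut}(\cO/\m^{N+1})$ is the submodule $\jj_N=\m\Theta/\m^{N+1}\Theta$ of $\Theta_{N+1}$, which has codimension $n$.
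\end{setup}

\begin{setup}[Ranks]
An $a\times b$ matrix over $\Z\Gamma$ is a finite sum $A=\sum_hA_hh$ with integer matrices $A_h$. For a left $\Gamma$-module $V$ it defines a map $V^b\to V^a$, whose rank is written $\rank(A|V)$. The von Neumann rank $\rk_\Gamma(A)$ is the von Neumann dimension of the closure of the image for $V=\ell^2(\Gamma)$, see \cite{Lu02}. For a quotient $Q$ of $\Gamma$, we write $\rk_Q(A)$ for the von Neumann rank of the image of $A$ over $\Z Q$.

To include groups with infinitely many relations, we allow countably many rows, also in Theorem A. The number of columns is always finite. The rank of such a matrix, in either sense, is the supremum of the ranks of its finite submatrices.
\end{setup}

\begin{setup}[Results from the literature]\label{facts}
We use the following four theorems. In the first two, $A$ is a finite matrix with $b$ columns over the integral group ring.
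\begin{enumerate}[(F1)]
\item Let $\Gamma$ be finitely generated and let $K_i$ be normal subgroups with amenable quotients. If every $g\neq1$ lies in only finitely many $K_i$, then $\rk_{\Gamma/K_i}(A)\to\rk_\Gamma(A)$. See \cite{Lu94,Cl,Sch} for chains; the stated form is a case of the sofic approximation theorem \cite{Ja}.
\item Let $(S_i)$ be a left F\o lner sequence in a countable amenable group $Q$. Then
\[
 \dim A(\C[S_i]^b)/|S_i|\to\rk_Q(A),
\]
where $\C[S]\subseteq\C Q$ is the span of $S$. See \cite{El}.
\item Let $Q$ have a finite subnormal series with torsion-free abelian factors. Then $\C Q$ has no zero divisors. A homomorphism between free right $\C Q$-modules is injective if it becomes injective after applying $-\otimes_{\C Q}\C$. See \cite{St,HS}.
\item Let $H$ be a countable torsion-free group such that every non-zero element of $\Z H$ acts injectively on $\ell^2(H)$. If $b_1^{(2)}(H)>0$, then $H$ contains a non-abelian free group. See \cite[Section 4]{PT}.
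\end{enumerate}
\end{setup}

\section{Interpolation on homogeneous sets}

\begin{defn}
Let $Q=Q_0\supseteq Q_1\supseteq\dots\supseteq Q_j=1$ be normal subgroups of a group $Q$. A finite non-empty set $S\subseteq Q$ is \emph{homogeneous} if, for each $i$, the number $|S\cap sQ_i|$ is the same for all $s\in S$.
\end{defn}

A finite group is homogeneous in itself. Amenable groups have homogeneous F\o lner sets.

\begin{lem}\label{lem:folner}
Suppose that all $Q_i/Q_{i+1}$ are amenable. For every finite $F\subseteq Q$ and $\delta>0$ there is a homogeneous set $S$ such that $Fs\subseteq S$ for at least $(1-\delta)|S|$ elements $s\in S$.
\end{lem}

\begin{proof}
We argue by induction on $j$; the case $j=0$ is trivial. Choose a finite set in $Q/Q_1$ with the required invariance for the image of $F$ and for $\delta/2$. Let $T\subseteq Q$ be a set of representatives for it, and put
\[
 F'=\{t'^{-1}ht\mid t,t'\in T,\ h\in F\}\cap Q_1 .
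\]
By induction there is a homogeneous $S'\subseteq Q_1$ which has the required invariance for $F'$ and $\delta/2$. The set $S=TS'$ is a union of translates of $S'$ which lie in distinct cosets of $Q_1$. Hence it is homogeneous.

Suppose that $Ft\subseteq TQ_1$ and $F's'\subseteq S'$. For $h\in F$ choose $t'\in T$ with $ht\in t'Q_1$. Then $hts'=t'(t'^{-1}ht)s'\in S$. At most a proportion $\delta$ of the pairs $(t,s')$ violates one of the two conditions.
\end{proof}

For the rest of this section, $\K$ is an infinite field of any characteristic and $\Gamma$ acts on $\cO$, not necessarily faithfully. Fix $j\geq1$ and put $Q=\Gamma/\Gamma_j$ and $Q_i=\Gamma_i/\Gamma_j$. Let $A=\sum_{h\in F}A_hh$ be a finite $a\times b$ matrix, with $F\subseteq\Gamma$ finite. For a finite set $S\subseteq Q$ define
\[
 S^\circ=\{s\in S\mid h^{-1}s\in S\text{ for all }h\in F\}
\]
and
\[
 A_S\colon(\K^b)^S\to(\K^a)^{S^\circ},\qquad (A_Sw)_s=\sum_{h\in F}A_hw_{h^{-1}s}.
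\]
Thus $A_S$ is the action of $A$ on $\K[S]^b$, followed by restriction to $S^\circ$. In particular,
\begin{equation}\label{eq:bdry}
 \rank A_S\geq\dim A(\K[S]^b)-a\,|FS\setminus S^\circ| .
\end{equation}

\begin{prop}\label{prop:key}
Let $S\subseteq Q$ be homogeneous and let $M$ be a tensor module. There is an integer $e\geq0$ such that
\[
 |S|\cdot\rank(A|M_N)\ \geq\ \rank A_S\cdot\dim M_{N-e}\qquad\text{for all }N>e .
\]
\end{prop}

\begin{proof}
We choose representatives and regard $S$ as a subset of $\Gamma$.
\medskip

\noindent\textbf{Step 1: The nodes.}
If $g\in\Gamma_i\setminus\Gamma_{i+1}$, then $\ord(gy-y)=i+1$ for all linear forms $y$ outside a proper subspace. As $\K$ is infinite, one linear form $y$ works for all the elements $g=s^{-1}s'$ with $s\neq s'$ in $S$. Write $y_g=g(y)$ for $g\in\Gamma$. Then
\begin{equation}\label{eq:sep}
 \ord(y_s-y_{s'})=\#\{i\mid 0\leq i<j,\ s'\in s\Gamma_i\}\leq j\qquad(s\neq s'\text{ in }S).
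\end{equation}
Put $D_s=\prod_{s'\neq s}(y_s-y_{s'})$. By \eqref{eq:sep},
\[
 \ord D_s=\sum_{i<j}\bigl(|S\cap s\Gamma_i|-1\bigr).
\]
Since $S$ is homogeneous, this number does not depend on $s$.
\medskip

\noindent\textbf{Step 2: Stability of the interpolation.}
Consider the Lagrange polynomials
\[
 \ell_s(Y)=D_s^{-1}\prod_{s'\neq s}(Y-y_{s'}).
\]
Let $s_0\in S$ and $t\in s_0\Gamma_j$. We claim that
\begin{equation}\label{eq:stable}
 \ord\bigl(\ell_{s_0}(y_t)-1\bigr)\geq1,\qquad \ord\ell_s(y_t)\geq1\quad\text{for }s\neq s_0 .
\end{equation}
We have $\ord(y_t-y_{s_0})\geq j+1$. Together with \eqref{eq:sep}, this shows that for $s'\neq s_0$ the quotient $(y_t-y_{s'})/(y_{s_0}-y_{s'})$ equals $1$ plus an element of positive order. The first inequality follows. For $s\neq s_0$ we obtain
\[
 \ord\ell_s(y_t)=\ord(y_t-y_{s_0})+\bigl(\ord D_{s_0}-\ord(y_{s_0}-y_s)\bigr)-\ord D_s\geq(j+1)-j,
\]
because $\ord D_{s_0}=\ord D_s$.
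\medskip

\noindent\textbf{Step 3: Two auxiliary maps.}
Put $\Delta=\prod_{s\in S}s^{-1}(D_s)$ and $e=\ord\Delta$. Then $D_s$ divides $s(\Delta)$, so the polynomial $s(\Delta)\ell_s(Y)$ has coefficients in $\cO$.

Let $P$ be the space of polynomials in $Y$ of degree less than $|S|$ with coefficients in $M$. We let $\Gamma$ act on the coefficients, so that $P\cong M^{|S|}$ as a $\Gamma$-module. Define $\K$-linear maps
\begin{align*}
 U&\colon M^S\to P,& (Uw)(Y)&=\sum_{s\in S}s(\Delta)\ell_s(Y)\,s(w_s),\\
 V&\colon P\to M^{S^\circ},& (Vu)_s&=s^{-1}\bigl(u(y_s)\bigr).
\end{align*}
Applying them componentwise, we obtain a map
\[
 \Phi=V\circ A\circ U\colon(M^b)^S\to(M^a)^{S^\circ}.
\]
Each of the three factors preserves the filtration by powers of $\m$. Hence the map $\Phi_N$ induced modulo $\m^N$ satisfies
\begin{equation}\label{eq:Phi}
 \rank\Phi_N\leq|S|\cdot\rank(A|M_N).
\end{equation}

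\noindent\textbf{Step 4: The leading term of $\Phi$.}
Let $w\in(\m^iM)^S$ and $u=Uw$. Fix $h\in F$ and $s\in S^\circ$. Put $t=h^{-1}s$, and let $s_0\in S$ be the element with $t\in s_0\Gamma_j$. Since $h(y_t)=y_s$, we have $(hu)(y_s)=h(u(y_t))$. Therefore
\[
 (V(hu))_s=t^{-1}\bigl(u(y_t)\bigr).
\]
By \eqref{eq:stable}, the element $s'(\Delta)\ell_{s'}(y_t)$ of $\cO$ lies in $\m^{e+1}$ if $s'\neq s_0$. If $s'=s_0$, it is congruent to $s_0(\Delta)$ modulo $\m^{e+1}$. Thus
\[
 u(y_t)\equiv s_0(\Delta w_{s_0})\pmod{\m^{i+e+1}M}.
\]
As $t^{-1}s_0\in\Gamma_j\subseteq\Gamma_1$, equation \eqref{eq:gr} gives $(V(hu))_s\equiv\Delta w_{s_0}$ modulo $\m^{i+e+1}M$. Multiplying by $A_h$ and summing over $h$, we find
\[
 \Phi(w)\equiv\Delta\cdot A_Sw\pmod{\m^{i+e+1}}\qquad\text{for }w\in(\m^iM^b)^S .
\]
So $\Phi$ raises orders by at least $e$. On the graded piece of degree $i$ it induces $A_S\otimes\mathrm{id}$, followed by multiplication with the lowest homogeneous part of $\Delta$. This multiplication is injective, so the induced map has rank $\rank A_S\cdot\dim(\m^iM/\m^{i+1}M)$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Summing over $i<N-e$ therefore gives $\rank\Phi_N\geq\rank A_S\cdot\dim M_{N-e}$. Now apply \eqref{eq:Phi}.
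\end{proof}

\section{Approximation of the von Neumann rank}

From now on $\Gamma\subseteq\Diff(\C^n,0)$ is finitely generated and $M$ is a tensor module.

\subsection*{The lower bound}

\begin{prop}\label{prop:lower}
Suppose that the linear part of $\Gamma$ is virtually solvable, or that the Taylor coefficients of all elements of $\Gamma$ lie in a finitely generated ring $R\subseteq\C$. Then every matrix $A$ over $\Z\Gamma$ satisfies
\[
 \liminf_{N\to\infty}\frac{\rank(A|M_N)}{\dim M_N}\geq\rk_\Gamma(A).
\]
\end{prop}

\begin{proof}
It suffices to treat a finite $a\times b$ matrix $A\neq0$. Denote the lower limit by $\rho$.

In the first case all groups $\Gamma/\Gamma_j$ are amenable. By Lemma \ref{lem:folner} they have F\o lner sequences consisting of homogeneous sets. Proposition \ref{prop:key}, inequality \eqref{eq:bdry} and (F2) give $\rho\geq\rk_{\Gamma/\Gamma_j}(A)$. Now let $j\to\infty$ and use (F1).

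In the second case we reduce modulo a large prime. Let $E\subseteq\Gamma\setminus\{1\}$ be finite and let $p_0\geq2$ be an integer. Choose $j\geq1$ with $E\cap\Gamma_j=\emptyset$. For each $g\in E$ choose a non-zero coefficient $c_g$, in degree at most $j$, of one of the series $g(x_l)-x_l$. Inverting $p_0!\prod_gc_g$ in $R$ gives a non-zero finitely generated ring. Its quotient by a maximal ideal is a finite field, of some characteristic $p>p_0$. Let $\K$ be an algebraic closure of this field.

By reduction, $\Gamma$ acts on $\K[[x_1,\dots,x_n]]$. Let $Q$ be the quotient of level $j$ for this action. It is finite, and no element of $E$ becomes trivial in it. In the monomial basis, the map defined by $A$ on $M_N$ has entries in $R$, and reduction cannot increase its rank. Hence Proposition \ref{prop:key}, applied over $\K$ with $S=Q$, yields $\rho\geq r_p/|Q|$. Here $r_p$ is the rank modulo $p$ of the integer matrix by which $A$ acts on $(\Z Q)^b$.

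The rational rank of this matrix is $r=|Q|\rk_Q(A)\leq b|Q|$. Let $C$ be the sum of the absolute values of the entries of all $A_h$. A non-zero $r\times r$ minor is at most $C^r$ in absolute value by Hadamard's inequality, and it is divisible by $p^{r-r_p}$. Consequently
\[
 \rho\geq\rk_Q(A)-b\,\frac{\log C}{\log p_0}.
\]
Let $E$ exhaust $\Gamma\setminus\{1\}$, let $p_0\to\infty$, and apply (F1).
\end{proof}

\subsection*{The upper bound}

\begin{lem}\label{lem:ptfa}
Let $Q$ be a countable group with a finite subnormal series with torsion-free abelian factors. Every finite-dimensional $\C Q$-module $V$ and every finite $a\times b$ matrix $A$ over $\Z Q$ satisfy $\rank(A|V)\leq\rk_Q(A)\dim V$.
\end{lem}

\begin{proof}
Let $Q$ act diagonally from the left on $\C Q\otimes V$. This commutes with right multiplication on the first factor, for which $\C Q\otimes V$ is a free right $\C Q$-module. Choose a subspace $L\subseteq V^b$ of dimension $\rank(A|V)$ on which $A$ is injective. The map $A\colon\C Q\otimes L\to\C Q\otimes V^a$ becomes $A\colon L\to V^a$ after applying $-\otimes_{\C Q}\C$. By (F3) it is injective.

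The map $g\otimes v\mapsto g\otimes g^{-1}v$ transforms the diagonal action into the action on the first factor alone, and it preserves $\C[S]\otimes V$ for each finite $S\subseteq Q$. Since $A$ is injective on $\C[S]\otimes L$, we obtain
\[
 |S|\dim L\leq\dim A(\C[S]^b)\cdot\dim V .
\]
The group $Q$ is solvable, so (F2) completes the proof.
\end{proof}

\begin{lem}\label{lem:H}
If the linear part of $\Gamma$ is virtually solvable, then $\Gamma$ has a torsion-free subgroup $H$ of finite index with the following properties.
\begin{enumerate}[\upshape (a)]
\item $\rank(A|M_N)\leq\rk_H(A)\dim M_N$ for every matrix $A$ over $\Z H$ and every $N$.
\item Every non-zero $\alpha\in\Z H$ has $\rk_H(\alpha)=1$, that is, it acts injectively on $\ell^2(H)$.
\end{enumerate}
If $\Gamma$ is tangent to the identity, one can take $H=\Gamma$.
\end{lem}

\begin{proof}
By the Lie--Kolchin theorem, a subgroup of finite index of the linear part is triangular in a suitable basis. Its image in the diagonal matrices is a finitely generated abelian group. After passing to a further subgroup of finite index, this image is torsion-free. Let $H\supseteq\Gamma_1$ be the preimage in $\Gamma$. Then every $H/\Gamma_j$ with $j\geq1$ has a finite subnormal series with torsion-free abelian factors. In particular $H$ is torsion-free.

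For (a) we may assume that $A$ is finite. For $j\geq N$ the group $H/\Gamma_j$ acts on $M_N$, and Lemma \ref{lem:ptfa} gives $\rank(A|M_N)\leq\rk_{H/\Gamma_j}(A)\dim M_N$. Let $j\to\infty$ and use (F1).

For (b), note that $\alpha$ remains non-zero in $\Z[H/\Gamma_j]$ for large $j$. By (F3) and (F2) it has von Neumann rank $1$ there. Apply (F1) again.
\end{proof}

\begin{proof}[Proof of Theorem A]
Part (c) is contained in Proposition \ref{prop:lower}.

(a) Take $H$ as in Lemma \ref{lem:H} and put $d=[\Gamma:H]$. After a choice of coset representatives, the action of $A$ on the free right $\Z H$-module $\Z\Gamma$ is given by a matrix $A'$ over $\Z H$. The restriction formula for von Neumann dimensions gives $\rk_H(A')=d\rk_\Gamma(A)$.

Let $W\subseteq\Z[\Gamma/H]$ be the lattice of vectors with coordinate sum zero. Let $A''$ be the matrix over $\Z\Gamma$ obtained from $A$ by replacing each $h$ with $W(h)h$, where $W(h)$ is the matrix of $h$ on $W$. For every $\C\Gamma$-module $V$ there are natural isomorphisms
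\[
 \Z\Gamma\otimes_{\Z H}V\cong\Z[\Gamma/H]\otimes V\cong V\oplus(W\otimes V).
\]
They identify the map defined by $A'$ on $V$ with the direct sum of the maps defined by $A$ and $A''$. Taking $V=\ell^2(\Gamma)$ and using $\rk_\Gamma(A')=\rk_H(A')$, we obtain $\rk_\Gamma(A'')=(d-1)\rk_\Gamma(A)$. Taking $V=M_N$ and using Lemma \ref{lem:H}\,(a), we obtain
\begin{equation}\label{eq:sum}
 \rank(A|M_N)+\rank(A''|M_N)\leq\bigl(\rk_\Gamma(A)+\rk_\Gamma(A'')\bigr)\dim M_N .
\end{equation}
By Proposition \ref{prop:lower}, each summand on the left is at least the corresponding summand on the right, up to $o(N^n)$. Hence both agree with them up to $o(N^n)$.

(b) By Proposition \ref{prop:error} in the appendix, there is an integer $q\geq1$ such that every finite matrix $B$ over $\Z\Gamma$ satisfies
\[
 \rank(B|M_N)=c(B)\dim M_N+O(N^{n-1})\qquad\text{with }c(B)\in\tfrac1q\Z .
\]
By (a) we have $c(B)=\rk_\Gamma(B)$, which proves (b) for finite matrices. It also shows that the von Neumann rank of a matrix with countably many rows is attained by a finite submatrix. So the lower bounds for both summands in \eqref{eq:sum} hold up to $O(N^{n-1})$, and (b) follows as before.
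\end{proof}

\section{Moduli of groups of formal diffeomorphisms}

\begin{prop}\label{prop:coh}
Let $X$ be a connected countable CW complex with finite $k$-skeleton. Let $\pi_1(X)\to\Gamma$ be surjective and let $\overline X$ be the associated cover. If the linear part of $\Gamma$ is virtually solvable, then
\[
 \dim H^k(X;M_N)=b_k^{(2)}(\overline X;\Gamma)\dim M_N+o(N^n).
\]
The error is $O(N^{n-1})$ in the cases of Theorem A\,\textup{(b)}. Under the hypothesis of Theorem A\,\textup{(c)}, the inequality $\leq$ holds. All this remains true with $\jj_N$ in place of $M_N$.
\end{prop}

\begin{proof}
Let $c_k$ be the number of $k$-cells. The coboundary maps into and out of degree $k$ are given by matrices $A_{k-1}$ and $A_k$ over $\Z\Gamma$ with finitely many columns. Thus
\[
 \dim H^k(X;M_N)=c_k\dim M_N-\rank(A_{k-1}|M_N)-\rank(A_k|M_N).
\]
Additivity and cofinality of the dimension function \cite[Theorem 6.7]{Lu02} give
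\[
 b_k^{(2)}(\overline X;\Gamma)=c_k-\rk_\Gamma(A_{k-1})-\rk_\Gamma(A_k).
\]
Now apply Theorem A. For the last assertion, the ranks of a matrix with $b$ columns on $\jj_N$ and on $\Theta_{N+1}$ differ by at most $nb$.
\end{proof}

For example, $X$ may be a compact leaf of a holomorphic foliation and $\Gamma$ its holonomy group. Then $\overline X$ is the holonomy cover.

\begin{proof}[Proof of Theorem B]
Write $h^k=\dim H^k(\Gamma;\jj_N)$. The Zariski tangent space of $\Hom(\Gamma,J_N)$ at the given point is the space of cocycles $Z^1(\Gamma;\jj_N)$. The conjugacy class has the dimension of the space of coboundaries. Hence $\mu_N(\Gamma)\leq h^1$.

By the standard obstruction argument (see \cite[Section 1.6]{Ma}), the completed local ring at this point is the quotient of a power series ring in $\dim Z^1(\Gamma;\jj_N)$ variables by an ideal with at most $h^2$ generators. Hence $\mu_N(\Gamma)\geq h^1-h^2$.

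Apply Proposition \ref{prop:coh} to a classifying space of $\Gamma$, with $k=1$, and in the finitely presented case also with $k=2$.
\end{proof}

We now relate moduli to the arithmetic of the Taylor coefficients. Let $K_N\subseteq\C$ be the field generated by the coefficients of degree at most $N$ of all series $g(x_l)$ with $g\in\Gamma$. It is finitely generated. Denote its transcendence degree over $\Q$ by $\tau_N$.

\begin{lem}\label{lem:der}
Let $\delta$ be a derivation of the field $\C$, and let $\hat\delta$ be its coefficientwise action on $\cO$. Then $c_\delta(g)=\hat\delta-g\hat\delta g^{-1}$ defines a cocycle $\Gamma\to\m\Theta$ which depends $\C$-linearly on $\delta$. The image of $c_\delta(g)$ in $\jj_N$ is zero if and only if $\delta$ annihilates the coefficients of degree at most $N$ of all $g(x_l)$. In particular, $\tau_N\leq\dim Z^1(\Gamma;\jj_N)$.
\end{lem}

\begin{proof}
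The map $c_\delta(g)$ is a derivation of $\cO$ which vanishes on $\C$ and preserves $\m$. So it belongs to $\m\Theta$. The identity $c_\delta(gh)=c_\delta(g)+gc_\delta(h)g^{-1}$ and linearity in $\delta$ are immediate. Since $\hat\delta(x_l)=0$, we have $c_\delta(g)(g(x_l))=\hat\delta(g(x_l))$. The criterion follows because the $g(x_l)$ form a system of coordinates. Finally, the derivations $K_N\to\C$ form a vector space of dimension $\tau_N$, and each of them extends to $\C$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take $H$ as in Lemma \ref{lem:H}. By (F4) we have $b_1^{(2)}(H)=0$, and therefore $b_1^{(2)}(\Gamma)=0$. The assertions on $H^1(\Gamma;\jj_N)$ now follow from Theorem B.

Let $n=1$. A finite group is conjugate to a group of rotations, so we may assume that $\Gamma$ is infinite. Then $H$ contains an element $f$ of infinite order. By the formal classification in one variable \cite[Section 4]{IY}, we can conjugate $\Gamma$ so that $f(x)$ equals $\lambda x$ or $\lambda x(1+x^k+\beta x^{2k})$. In the first case put $\beta=0$.

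By Lemma \ref{lem:der}, the derivations with $\delta(\lambda)=\delta(\beta)=0$ produce at least $\tau_N-2$ independent cocycles $\Gamma\to\jj_N$, all of which vanish at $f$. A coboundary which vanishes at $f$ is the coboundary of an element of $\jj_N$ fixed by $f$. Therefore
\[
 \tau_N\leq2+\dim H^1(\Gamma;\jj_N)+\dim\ker(f-1\,|\,\jj_N).
\]
As $f$ has infinite order, $\rk_\Gamma(f-1)=1$. So the last term is bounded by Theorem A\,(b). Thus $\tau_N$ is bounded, and $\bigcup_NK_N$ has finite transcendence degree.
\end{proof}

\section{Examples and limits of the results}

\begin{ex}[Surface groups]
The fundamental group $\Gamma$ of a closed orientable surface of genus $g\geq2$ has $b_1^{(2)}=2g-2$ and $b_2^{(2)}=0$. It embeds into $\Diff(\C,0)$ by \cite{CCGS}. For every embedding, Theorem B gives $\mu_N(\Gamma)=(2g-2)N+O(1)$.
\end{ex}

\begin{ex}[Every relation costs a full function]
Let $g_1,\dots,g_r$ be tangent to the identity and generate a group $\Gamma\neq1$. Suppose that they satisfy a non-trivial relation. A shortest relation traces a simple closed curve in the Cayley graph, so its row of Fox derivatives is non-zero in $(\Z\Gamma)^r$. By Lemma \ref{lem:H}\,(b), the coboundary matrices of a presentation on these generators satisfy $\rk_\Gamma(A_0)=1$ and $\rk_\Gamma(A_1)\geq1$. Hence $b_1^{(2)}(\Gamma)\leq r-2$. Theorem B and Lemma \ref{lem:der} give
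\[
 \mu_N(\Gamma)\leq(r-2)\dim J_N+O(N^{n-1}),\qquad\tau_N\leq(r-1)\dim J_N+O(N^{n-1}).
\]
For $n=1$ and $r=2$, the identity-tangent pairs studied in \cite{EV} thus have boundedly many moduli, whatever their relation. In every dimension, a tuple which violates the bound on $\tau_N$ generates a free group of rank $r$.
\end{ex}

\begin{ex}[The error term is optimal]
Let $n\geq2$. Let $g$ send $x_1$ to $x_1+x_2^2$ and fix the other coordinates. Then $\rk_{\langle g\rangle}(g-1)=1$. The kernel of $g-1$ on $\cO/\m^N$ contains all polynomials in $x_2,\dots,x_n$, so its dimension is at least $\binom{N+n-2}{n-1}$. For $n=1$, the constants give a non-zero error for every $g$ of infinite order.
\end{ex}

\begin{ex}[Failure for Lie algebras]\label{ex:lie}
The limit in Theorem A does not depend on the tensor module. For Lie algebras of vector fields it does. The field $e_i=x^{i+1}\partial_x$ acts on densities of weight $\nu$ by
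\[
 e_i\bigl(x^m(dx)^\nu\bigr)=\bigl(m+\nu(i+1)\bigr)x^{m+i}(dx)^\nu .
\]
Consider the element $e_1e_3-e_2^2-e_4$ of the enveloping algebra, which appears in \cite{SW}. A direct computation shows that it acts as multiplication by $(\nu-\nu^2)x^4$. It is therefore zero on functions ($\nu=0$) and injective on vector fields ($\nu=-1$).
\end{ex}

\begin{rem}
Lemma \ref{lem:ptfa} does not extend to general torsion-free groups. Consider an infinite group with finite abelianisation and a finite presentation on $r$ generators. Its matrix $A_1$ has rank $r$ on the trivial module, but von Neumann rank at most $r-1$. This is why our proof gives only an inequality in Theorem A\,(c).
\end{rem}

\appendix
\section{Auxiliary results on the error term}

We place the operators in a Noetherian domain whose non-zero elements have small kernels. A similar strategy, with completed enveloping algebras, is used in \cite{Fu,GS}.

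\begin{lem}\label{lem:ore}
Let $R$ be a $\C$-algebra which is a left and right Noetherian domain, with skew field of fractions $D$. Let $V_N$ be finite-dimensional $R$-modules such that every non-zero element of $R$ has a kernel of dimension $O(N^{n-1})$ on $V_N$. If a finite matrix $B$ over $R$ has rank $r$ over $D$, then $\rank(B|V_N)=r\dim V_N+O(N^{n-1})$.
\end{lem}

\begin{proof}
There are invertible matrices $X,Y$ over $D$ with $XBY=\mathrm{diag}(1_r,0)$. By the Ore conditions there are non-zero $s,t\in R$ such that $sX$ and $Yt$ have entries in $R$. The matrix $(sX)B(Yt)=\mathrm{diag}(st\cdot1_r,0)$ has rank $r\dim V_N+O(N^{n-1})$ on $V_N$. This proves the lower bound for $B$. Applied to the square matrices $sX$ and $Yt$, the lower bound shows that their kernels and cokernels have dimension $O(N^{n-1})$. This gives the upper bound.
\end{proof}

\begin{prop}\label{prop:error}
Let $\Gamma\subseteq\Diff(\C^n,0)$ be finitely generated, and suppose that $\Gamma$ is tangent to the identity or that $n=1$. For every tensor module $M$ there is an integer $q\geq1$ such that each finite matrix $B$ over $\Z\Gamma$ satisfies $\rank(B|M_N)=c(B)\dim M_N+O(N^{n-1})$ with $c(B)\in\frac1q\Z$.
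\end{prop}

\begin{proof}
\textbf{Case 1: $\Gamma$ is tangent to the identity.}
Let $\mathcal W_i$ be the span of the differential operators $x^\alpha\partial^\beta$ with $|\alpha|-|\beta|=i$. The ring $\bigoplus_{i\geq0}\mathcal W_i$ is filtered by the order of the operators. Its associated graded ring is the subring of $\C[x,\xi]$ generated by the $x_l$ and the $x_l\xi_{l'}$. Hence $\bigoplus_{i\geq0}\mathcal W_i$ is a Noetherian domain. It is in turn the associated graded ring of the complete filtered ring $R=\prod_{i\geq0}\mathcal W_i$. So $R$ is a Noetherian domain as well. It acts on $V_N=\cO/\m^N$.

The ring $R$ contains the multiplications by elements of $\cO$. It also contains each $g\in\Gamma$, because in Taylor's formula
\[
 g=\sum_\beta\frac{(g(x)-x)^\beta}{\beta!}\,\partial^\beta
\]
the summand with index $\beta$ has degree at least $|\beta|$. If $q$ is the rank of $M$ over $\cO$, then $\Gamma$ therefore acts on $M_N=V_N^q$ by $q\times q$ matrices over $R$.

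It remains to check the hypothesis of Lemma \ref{lem:ore}. Let $P\in\mathcal W_i$ be the lowest non-zero component of an element of $R$. The rank of this element on $V_N$ is at least the rank of $P$ on the polynomials of degree less than $N-i$. Write $Px^\alpha=\sum_\gamma p_\gamma(\alpha)x^{\alpha+\gamma}$, a finite sum with polynomials $p_\gamma$. Let $\gamma_0$ be the lexicographically largest index with $p_{\gamma_0}\neq0$. The monomials $x^\alpha$ with $p_{\gamma_0}(\alpha)\neq0$ have images with distinct leading monomials. Only $O(N^{n-1})$ indices with $|\alpha|<N$ satisfy $p_{\gamma_0}(\alpha)=0$ or $|\alpha|\geq N-i$. This proves the hypothesis.
\medskip

\noindent\textbf{Case 2: $n=1$.}
Let $\Lambda\subseteq\C^\times$ be the linear part and let $q$ be the order of its torsion subgroup. The group $\Lambda^q$ of $q$th powers is free abelian of finite rank. Let $\mathcal E$ be the ring of functions on $\Z$ spanned by the $m\mapsto m^i\kappa^m$ with $i\geq0$ and $\kappa\in\Lambda^q$. It is isomorphic to $\C[m]\otimes\C[\Lambda^q]$, hence a Noetherian domain.

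Put $z=x^q$, and let $R$ be the ring of operators on $\C[[z]]$ of the form
\[
 z^m\mapsto\sum_{i\geq0}\varepsilon_i(m)z^{m+i},\qquad\varepsilon_i\in\mathcal E .
\]
This is the skew power series ring over $\mathcal E$ for the shift automorphism, so it is a Noetherian domain. No quotient of two distinct elements of $\Lambda^q$ is a root of unity. By the Skolem--Mahler--Lech theorem \cite{Le}, a non-zero element of $\mathcal E$ therefore has only finitely many zeros $m\geq0$. Applying this to the first non-zero $\varepsilon_i$, we see that a non-zero element of $R$ has a kernel of bounded dimension on $V_N=\C[[z]]/(z^N)$.

Let $u$ generate the $\cO$-module $M$, so that $M=\bigoplus_{l<q}\C[[z]]\,x^lu$ and $M_{qN}=V_N^q$. If $g(x)=\lambda x(1+\varphi)$ with $\varphi\in\m$, then
\[
 g(z^mx^lu)=\lambda^{qm}z^m(1+\varphi)^{qm}\,g(x^lu).
\]
The coefficients of $(1+\varphi)^{qm}$ are polynomials in $m$. Hence $g$ acts by a $q\times q$ matrix over $R$. Lemma \ref{lem:ore} gives the assertion along the multiples of $q$. Passing from $N$ to the next multiple of $q$ changes ranks and dimensions by a bounded amount.
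\end{proof}

\end{document}
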